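\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Global Existence and Asymptotic Behavior for the Three-dimensional Viscous Non-resistive MHD System with Large Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem on global solutions with large perturbations of the incompressible, viscous, non-resistive MHD system on the three-dimensional torus, near an impressed magnetic field with Diophantine direction and large intensity $m$. The earlier proofs contend with a pressure term that grows with $m$: Jiang--Jiang weight the highest-order energy, and Zhao passes to the vorticity. We show that this term need not occur. Because the magnetic perturbation is divergence free, the source in the pressure equation is a quadratic form in which $m$ does not appear. One energy inequality then serves at every order, and one interpolation inequality controls all lower-order nonlinear terms. The regularity of the data, the condition on $m$ and all the estimates of the theorem are retained. The same energy inequality also gives the rates of convergence to the linearized problem.
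\end{abstract}
\begin{keyword}
Non-resistive MHD fluids; large initial perturbation; Diophantine condition; pressure estimate; algebraic time-decay; convergence rate in the field intensity.
\end{keyword}
\end{frontmatter}

\section{Introduction}

An incompressible fluid that is viscous and conducts electricity perfectly obeys the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\rho(v_t+v\cdot\nabla v)-\nu\Delta v+\nabla(p+\lambda|M|^2/2)=\lambda M\cdot\nabla M,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0.
\end{cases}
\end{equation}
Here $v$ is the velocity, $M$ the magnetic field and $p$ the pressure. The density $\rho$, the viscosity $\nu$ and the normalized permeability $\lambda$ are positive constants. We work on $\T^3=(\mathbb{R}/\mathbb{Z})^3$.

\subsection{Background and motivation}

Kraichnan \cite{K} predicted that a strong impressed field weakens the nonlinear interactions in MHD flows. Bardos--Sulem--Sulem \cite{BSS} confirmed this for the ideal system by constructing global solutions whose perturbations may be large if the field is strong. For \eqref{mhd} in two dimensions, results of this kind are due to Zhang \cite{Z} in the plane and to Jiang--Jiang \cite{JJ2} on the torus. For the whole space with both viscosity and resistivity, see Jiang--Ren--Zhou \cite{JRZ}.

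On $\T^3$, Chen--Zhang--Zhou \cite{CZZ} observed that a Diophantine direction of the field yields a Poincar\'e inequality with loss of derivatives, and they deduced stability under small perturbations. The regularity needed for small data was later lowered in \cite{XJL,BFZ}. Large perturbations were first treated by Jiang--Jiang \cite{JJ}, with displacement and velocity in $H^{18}\times H^{17}$. Their highest-order estimate contains a pressure term that grows with the field intensity $m$, which they balance by placing negative powers of $m$ in the energy. Zhao \cite{Zhao} avoided this term by estimating the vorticity, and obtained bounds uniform in $m$ for data in $H^{13}\times H^{12}$, together with faster convergence to the linearized problem.

We reprove Zhao's results by a direct energy estimate. We start from the fact that the pressure solves an elliptic equation whose source is quadratic in the perturbations of the velocity and of the magnetic field. This is classical in Eulerian coordinates. Its Lagrangian form was used for small solutions in $\mathbb{R}^3$ by Abidi--Zhang \cite[Section 2]{AZ}; see also Cai--Han--Zhao \cite{CHZ}. Our observation is that, for a strong field, this equation removes $m$ from the pressure estimate altogether, so that there is no growth to balance or to avoid.

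\subsection{Reformulation in Lagrangian coordinates}

We use the formulation of \cite{JJ,Zhao}. The impressed field is $\varpi\omega$, where $\varpi>0$ and the unit vector $\omega$ satisfies, for some $c_\omega>0$,
\begin{equation}\label{dioph}
|\chi\cdot\omega|\geqslant c_\omega|\chi|^{-3}\quad\mbox{for all }\chi\in\mathbb{Z}^3\setminus\{0\}.
\end{equation}
Let $\zeta=y+\eta(y,t)$ be a volume-preserving flow map of $v$. With $(\nabla\eta)_{ij}=\partial_j\eta_i$ and summation over repeated indices, set $\A:=(I+\nabla\eta)^{-\tT}$ and
\[
(\nabla_\A f)_i:=\A_{ij}\partial_jf,\qquad \dv_\A X:=\A_{ij}\partial_jX_i,\qquad \Delta_\A:=\dv_\A\nabla_\A .
\]
These are the Eulerian operators written in the variable $y$; in particular they commute as the Eulerian ones do. Write $\partial_\omega:=\omega\cdot\nabla$. If the frozen condition $M\circ\zeta=\varpi\partial_\omega\zeta$ holds initially, it holds for all time. In terms of
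\[
u:=v\circ\zeta,\quad q:=\rho^{-1}(p+\lambda|M|^2/2)\circ\zeta,\quad \mu:=\nu/\rho,\quad m:=\varpi\sqrt{\lambda/\rho},
\]
the system \eqref{mhd} then becomes
\begin{equation}\label{lag}
\begin{cases}
\eta_t=u,\\
u_t+\nabla_\A q-\mu\Delta_\A u=m^2\partial_\omega^2\eta,\\
\dv_\A u=0,\\
(\eta,u)|_{t=0}=(\eta^0,u^0).
\end{cases}
\end{equation}

Section \ref{sec:main} states the existence theorem and the convergence theorem. They are proved in Sections \ref{sec:exist} and \ref{sec:conv}, respectively.

\section{Main results}\label{sec:main}

\subsection{Notations}

For $s\in\mathbb{R}$, the space $H^s=H^s(\T^3)$ carries the norm
\[
\|f\|_s^2:=\sum_{\chi\in\mathbb{Z}^3}(1+4\pi^2|\chi|^2)^s|\hat f(\chi)|^2
\]
and the corresponding inner product $(\cdot,\cdot)_s$. Its subspace of functions with zero mean is $\uH^s$. We write $\lesssim$ for inequalities up to a constant depending only on $\mu$ and $\omega$, and $\lesssim_0$ when the constant is absolute. A superscript $0$ marks an initial value. We put
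\[
\langle t\rangle:=1+t,\qquad \Lambda:=1+m^{-1},\qquad \tilde\A:=\A-I,\qquad b:=m\partial_\omega\eta,\qquad w:=(u,b).
\]
The field $b$ is the rescaled magnetic perturbation. The energy and dissipation of a vector field $\varphi(y,t)$ are
\[
\E_s[\varphi]:=\|(\nabla\varphi,\varphi_t,m\partial_\omega\varphi)\|_s^2,\qquad
\D_s[\varphi]:=\|(\nabla\varphi_t,m\partial_\omega\varphi)\|_s^2 .
\]
We abbreviate $\E_s:=\E_s[\eta]$, $\D_s:=\D_s[\eta]$, $\E_H:=\E_{12}$ and $\D_H:=\D_{12}$. Finally,
\[
\Xi:=\sum_{j=0}^2\Lambda^{2j}\E_{4j}^0,\qquad \Psi:=\Xi^{1/2}+\Xi+\E_3^0\E_6^0 .
\]

\subsection{Global-in-time existence of large perturbation solutions}

\begin{thm}\label{thm1}
Assume \eqref{dioph}. There are constants $c_1\geqslant4$, $c_2>0$ and $c_3\in(0,1]$, depending only on $\mu$ and $\omega$, with the following property. Let $(\eta^0,u^0)\in\uH^{13}\times\uH^{12}$ satisfy $\det(I+\nabla\eta^0)=1$ and $\dv_{\A^0}u^0=0$, and suppose that
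\begin{equation}\label{strong}
\max\{K,K^2\}\leqslant c_3m,\qquad\mbox{where }K:=\big(c_1\E_H^0e^{c_2\Psi}\big)^{1/2}.
\end{equation}
Then \eqref{lag} has a unique solution $(\eta,u,q)\in C([0,\infty);\uH^{13}\times\uH^{12}\times\uH^{12})$. For each $t\geqslant0$, the map $y\mapsto y+\eta(y,t)$ is a $C^{11}$ diffeomorphism of $\mathbb{R}^3$ with Jacobian $1$, and the following hold.
\begin{enumerate}
\item[(1)] Stability:
\begin{align}
&\E_i(t)+\int_0^t\D_i\,\dd\tau\lesssim\E_i^0\qquad(0\leqslant i\leqslant8),\label{st1}\\
&\E_H(t)\lesssim\E_H^0e^{c_2\Psi},\label{st2}\\
&\E_H(t)+\int_0^t\D_H\,\dd\tau\lesssim\E_H^0(1+\Psi e^{c_2\Psi})=:\Theta.\label{st3}
\end{align}
\item[(2)] Decay in time:
\begin{align}
&\sum_{j=0}^2\Lambda^{2j}\Big(\langle t\rangle^{2-j}\E_{4j}(t)+\int_0^t\langle\tau\rangle^{2-j}\D_{4j}\,\dd\tau\Big)\lesssim\Xi,\label{dec1}\\
&\langle t\rangle^{5/4}\E_3(t)+\int_0^t\langle\tau\rangle^{5/4}\D_3\,\dd\tau\lesssim\Xi.\label{dec2}
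\end{align}
\item[(3)] Bounds on the coefficients and the pressure:
\begin{align}
&\|\eta\|_{11}\lesssim_01,\qquad\|\tilde\A\|_k\lesssim_0\|\eta\|_{k+1}\qquad(0\leqslant k\leqslant12),\label{ad1}\\
&\|\partial\A\|_k\lesssim_0\|\partial\eta\|_{k+1}+\mathbf{1}_{k\geqslant3}\|\eta\|_{k+1}\|\partial\eta\|_3,\label{ad2}\\
&\|q\|_{k+2}\lesssim_0Q_k+\|\eta\|_{k+2}Q_1\qquad(1\leqslant k\leqslant10).\label{ad3}
\end{align}
In \eqref{ad2}, either $\partial=\partial_t$ and $0\leqslant k\leqslant12$, or $\partial=\partial_\omega$ and $0\leqslant k\leqslant11$. In \eqref{ad3}, $Q_k:=\|u\|_3\|u\|_{k+1}+\|b\|_3\|b\|_{k+1}$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 2.1]{Zhao}, with two small improvements. The weight in the integral in \eqref{dec2} is $\langle\tau\rangle^{9/8}$ there. The pressure estimate there has further terms, such as $m^2\|\eta\|_{k+1}\|\partial_\omega^2\eta\|_3$; it follows from \eqref{ad3} because $\|u\|_3\|u\|_{k+1}\lesssim_0\|u\|_2\|u\|_{k+2}$. Replacing our Sobolev norms by equivalent ones only changes the constants.
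\end{rem}

We outline the proof. We assume $\E_H\leqslant K^2$ and test the momentum equation with $u+\mu\eta$ in $H^s$. For $s\leqslant8$ the dissipation absorbs the nonlinear terms, which gives \eqref{st1} and the decay. For $s=12$, Gronwall's inequality and the decay give $\E_H\leqslant K^2/4$.

This general scheme is not new. Pairing low-order decay with a high-order bound is the two-tier method of Guo--Tice \cite{GT}, applied to MHD by Tan--Wang \cite{TW}. The multipliers $u$ and $\eta$ and the derivation of \eqref{dec1} come from \cite{JJ}. The use of a time-weighted integral of $\D_3$ in Gronwall's inequality comes from \cite{Zhao}. The argument is shorter than those of \cite{JJ,Zhao} for three reasons.
\begin{enumerate}
\item[(1)] The pressure satisfies $\Delta_\A q=\tr(\nabla_\A b)^2-\tr(\nabla_\A u)^2$, where $m$ is absent. Hence the energy inequality used at low order also works at the highest order. The vorticity estimates, the div--curl estimate and the recovery of the full energy from the vorticity are not needed.
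\item[(2)] With Sobolev norms of negative order allowed, the single inequality
\[
\|\eta\|_9\|\eta\|_{s+1}\lesssim\|\eta\|_{13}\|\eta\|_{s-3}\lesssim(K/m)\|b\|_s\qquad(0\leqslant s\leqslant8)
\]
replaces the term-by-term and case-by-case treatment of the lower-order nonlinearities.
\item[(3)] The bound \eqref{dec2} follows from \eqref{dec1} by interpolation, without a further weighted energy estimate.
\end{enumerate}

\subsection{Vanishing of the nonlinear interactions}

Let $P$ be the Leray projection on fields with zero mean, and let $P^\perp:=I-P=\nabla\Delta^{-1}\dv$.

\begin{pro}\label{prolin}
For the data of Theorem \ref{thm1}, the linear problem
\begin{equation}\label{lin}
\eta^L_{tt}-\mu\Delta\eta^L_t-m^2\partial_\omega^2\eta^L=0,\qquad(\eta^L,\eta^L_t)|_{t=0}=(P\eta^0,Pu^0)
\end{equation}
has a unique global solution. It is divergence free, has zero mean, and satisfies \eqref{st1} for all $0\leqslant i\leqslant12$ as well as \eqref{dec1}, with $\eta^L$ in place of $\eta$ on the left-hand sides.
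\end{pro}

In the notation of \cite[Proposition 2.1]{Zhao}, we have taken the correctors $(\eta^{\rm r},u^{\rm r})=-(P^\perp\eta^0,P^\perp u^0)$. The bounds required of them there follow from \eqref{divs} and \eqref{tame} below.

\begin{thm}\label{thm2}
Let $\E_s^d:=\E_s[\eta-\eta^L]$, $\D_s^d:=\D_s[\eta-\eta^L]$ and $\Gamma:=(\sqrt\Theta+\Theta)^3$. Under the assumptions of Theorem \ref{thm1}, for all $t\geqslant0$,
\begin{equation}\label{cv1}
\E_8^d(t)+\int_0^t\D_8^d\,\dd\tau\lesssim m^{-2}\Gamma,\qquad
\E_9^d(t)+\int_0^t\D_9^d\,\dd\tau\lesssim m^{-3/2}\Gamma,
\end{equation}
and
\begin{multline}\label{cv2}
\sum_{j=0}^2\Lambda^{2j}\Big(\langle t\rangle^{2-j}\E_{4j+1}^d(t)+\int_0^t\langle\tau\rangle^{2-j}\D_{4j+1}^d\,\dd\tau\Big)\\
\lesssim m^{-3/2}\Lambda^4\Gamma+m^{-2}(\sqrt\Theta+\Theta)^2\Xi .
\end{multline}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.2]{Zhao}, whose right-hand sides are at least as large as those above.
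\end{rem}

\section{Proof of Theorem \ref{thm1}}\label{sec:exist}

\subsection{Standard inequalities}

\begin{lem}
\begin{enumerate}
\item[(1)] If $f$ has zero mean and $s\in\mathbb{R}$, then
\begin{equation}\label{poin}
\|f\|_s\leqslant(2\pi)^{-1}\|\nabla f\|_s,\qquad\|f\|_{s-3}\lesssim\|\partial_\omega f\|_s .
\end{equation}
\item[(2)] The function $s\mapsto\log\|f\|_s$ is convex. Consequently, if $r,r'\in[s,s']$ and $r+r'=s+s'$, then
\begin{equation}\label{interp}
\|f\|_r\|g\|_{r'}\leqslant\|f\|_s\|g\|_{s'}+\|f\|_{s'}\|g\|_s .
\end{equation}
\item[(3)] We have
\begin{align}
\|fg\|_s&\lesssim_0\|f\|_2\|g\|_s+\|f\|_s\|g\|_2&&(0\leqslant s\leqslant12),\label{p1}\\
\|fg\|_s&\lesssim_0\|f\|_r\|g\|_s&&(2\leqslant r\leqslant12,\ |s|\leqslant r).\label{p2}
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is read off from the Fourier coefficients, using \eqref{dioph} as in \cite{CZZ}. Part (2) follows from the inequalities of H\"older and Young. Young's convolution inequality and $\sum_\chi|\hat f(\chi)|\lesssim_0\|f\|_2$ give \eqref{p1}. This implies \eqref{p2} for $s=r$, then for $s=-r$ by duality, and for the remaining $s$ by interpolation.
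\end{proof}

\subsection{Preliminary estimates}

Until the continuity argument in Subsection \ref{sec:stab}, $K>0$ is arbitrary, and $(\eta,u,q)$ is a solution on $[0,T]$ with zero means, with $\det(I+\nabla\eta)=1$, and with the regularity stated in Proposition \ref{local}. We assume that
\begin{equation}\label{boot}
\sup_{[0,T]}\E_H\leqslant K^2,\qquad\delta:=(K+K^2)/m\leqslant\delta_0,
\end{equation}
where $\delta_0\in(0,1]$ is small and depends only on $\mu$ and $\omega$. By \eqref{poin} and interpolation,
\begin{equation}\label{small}
\|\eta\|_{13}\lesssim K,\qquad\|\eta\|_9\lesssim K/m,\qquad\|\eta\|_{11}^2\leqslant\|\eta\|_9\|\eta\|_{13}\lesssim\delta .
\end{equation}
So we may take $\|\eta\|_{11}$ below any prescribed constant in $(0,1]$.

Let $\Phi$ stand for any tensor whose entries are fixed polynomials in $\nabla\eta$ without constant term. Induction on the degree with \eqref{p1} gives $\|\Phi\|_s\lesssim_0\|\eta\|_{s+1}$ for $0\leqslant s\leqslant12$. Therefore
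\begin{align}
\|\Phi f\|_s&\lesssim_0\|\eta\|_{r+1}\|f\|_s&&(2\leqslant r\leqslant12,\ |s|\leqslant r),\label{mult}\\
\|\Phi f\|_s&\lesssim_0\|\eta\|_3\|f\|_s+\|\eta\|_{s+1}\|f\|_2&&(0\leqslant s\leqslant12).\label{tame}
\end{align}
Since $\A$ is the cofactor matrix of $I+\nabla\eta$, both $\tilde\A$ and $G:=\A^\tT\A-I$ are of the form $\Phi$. Also $\partial\A$ is linear in $\nabla\partial\eta$, with coefficients of the form $\mathrm{const}+\Phi$. This proves \eqref{ad1} and \eqref{ad2}.

By Piola's identity $\partial_j\A_{ij}=0$, the momentum equation reads
\begin{equation}\label{wave}
\eta_{tt}-\mu\Delta\eta_t-m^2\partial_\omega^2\eta=\dv S-\nabla q,\qquad S_{ij}:=\mu G_{jl}\partial_lu_i-\tilde\A_{ij}q .
\end{equation}
Applying $m\partial_\omega$ to $\det(I+\nabla\eta)=1$ gives $\dv_\A b=0$. Together with $\dv_\A u=0$ and the expansion of the determinant, this shows that
\begin{equation}\label{divs}
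\dv u=-\tilde\A:\nabla u,\qquad\dv b=-\tilde\A:\nabla b,\qquad\dv\eta=\Phi:\nabla\eta .
\end{equation}

\begin{lem}\label{lemq}
The pressure satisfies \eqref{ad3}, and
\begin{equation}\label{qlow}
\|q\|_{s+1}\lesssim_0\|w\|_9\|w\|_s\qquad(0\leqslant s\leqslant9).
\end{equation}
\end{lem}
\begin{proof}
Let $\partial$ be $\partial_t$ or $m\partial_\omega$. Differentiating the inverse matrix gives $\partial\A_{ij}=-\A_{kj}\A_{il}\partial_l\partial\eta_k$, and hence
\begin{equation}\label{comm}
\dv_\A\partial^2\eta=\partial(\dv_\A\partial\eta)+\tr(\nabla_\A\partial\eta)^2,
\end{equation}
where $\tr(\nabla_\A X)^2:=(\nabla_\A X_k)_i(\nabla_\A X_i)_k$. For both choices of $\partial$ we have $\dv_\A\partial\eta=0$. Applying $\dv_\A$ to the momentum equation, we thus obtain
\begin{equation}\label{qeq}
\Delta q+\dv(G\nabla q)=\Delta_\A q=\tr(\nabla_\A b)^2-\tr(\nabla_\A u)^2 .
\end{equation}
Put $N_k:=\|\nabla u\otimes\nabla u\|_k+\|\nabla b\otimes\nabla b\|_k$. By \eqref{mult} with $r=10$, the right-hand side of \eqref{qeq} is $\lesssim_0N_k$ in $H^k$ for $|k|\leqslant10$. Therefore
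\[
\|q\|_{k+2}\lesssim_0N_k+\|G\nabla q\|_{k+1}\qquad(-1\leqslant k\leqslant10).
\]
For $k\leqslant9$ the last term is $\lesssim_0\|\eta\|_{11}\|q\|_{k+2}$ by \eqref{mult}. For $k=10$ it is $\lesssim_0\|\eta\|_3\|q\|_{12}+\|\eta\|_{12}\|q\|_3$ by \eqref{tame}. Absorbing the small terms,
\[
\|q\|_{k+2}\lesssim_0N_k\quad(-1\leqslant k\leqslant9),\qquad\|q\|_{12}\lesssim_0N_{10}+\|\eta\|_{12}N_1 .
\]
Finally, $N_k\lesssim_0Q_k$ for $k\geqslant1$ by \eqref{p1}, and $N_{s-1}\lesssim_0\|w\|_9\|w\|_s$ by \eqref{p2} with $r=8$.
\end{proof}

\subsection{Energy estimate}

\begin{lem}\label{lemE}
Let $\varphi$ have zero mean, and set $f:=\varphi_{tt}-\mu\Delta\varphi_t-m^2\partial_\omega^2\varphi$ and
\[
\tilde\E_s[\varphi]:=\tfrac12\|(\varphi_t,m\partial_\omega\varphi,\mu\nabla\varphi)\|_s^2+\mu(\varphi_t,\varphi)_s .
\]
Then $\E_s[\varphi]\lesssim\tilde\E_s[\varphi]\lesssim\E_s[\varphi]\lesssim\Lambda^2\D_{s+4}[\varphi]$. If $\varphi,\varphi_t\in L^2_tH^{s+1}$ and $\varphi_{tt}\in L^2_tH^{s-1}$, then $\tilde\E_s[\varphi]$ is absolutely continuous and
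\begin{equation}\label{energy}
\frac{\dd}{\dd t}\tilde\E_s[\varphi]+\frac\mu2\D_s[\varphi]\leqslant(f,\varphi_t+\mu\varphi)_s .
\end{equation}
\end{lem}
\begin{proof}
Integration by parts gives
\[
(f,\varphi_t+\mu\varphi)_s=\frac{\dd}{\dd t}\tilde\E_s[\varphi]+\mu\D_s[\varphi]-\mu\|\varphi_t\|_s^2 .
\]
All the inequalities now follow from \eqref{poin}.
\end{proof}

Take $\varphi=\eta$ and write $X:=u+\mu\eta$. By \eqref{wave}, for $0\leqslant s\leqslant12$,
\begin{equation}\label{master}
\frac{\dd}{\dd t}\tilde\E_s+\frac\mu2\D_s\leqslant R_s:=\|S\|_s\|\nabla X\|_s+\|q\|_s\|\dv X\|_s .
\end{equation}

\begin{lem}\label{lemlow}
For $0\leqslant s\leqslant8$ we have $\frac{\dd}{\dd t}\tilde\E_s+\frac\mu4\D_s\leqslant0$.
\end{lem}
\begin{proof}
By \eqref{qlow}, $\|q\|_s\lesssim K\sqrt{\D_s}$. We estimate $S$ and $\dv X$ from \eqref{wave} and \eqref{divs}, using \eqref{mult} with $r=8$. This gives
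\[
R_s\lesssim(1+K)\sqrt{\D_s}\;\|\eta\|_9\big(\sqrt{\D_s}+\|\eta\|_{s+1}\big).
\]
Now $\|\eta\|_9\lesssim K/m$, and by \eqref{interp} and \eqref{poin},
\[
\|\eta\|_9\|\eta\|_{s+1}\lesssim\|\eta\|_{13}\|\eta\|_{s-3}\lesssim(K/m)\|b\|_s .
\]
Hence $R_s\lesssim\delta\D_s$, which is absorbed in \eqref{master}.
\end{proof}

\subsection{Highest-order energy estimate}

\begin{lem}\label{lemtop}
We have $\frac{\dd}{\dd t}\tilde\E_{12}+\frac\mu4\D_H\lesssim\big(\sqrt{\D_3}+\E_3\D_3\big)\tilde\E_{12}$.
\end{lem}
\begin{proof}
Let $a:=\|w\|_3+\|w\|_3^2$. By \eqref{ad3}, $\|q\|_2\lesssim a$ and $\|q\|_{12}\lesssim a\sqrt{\E_H}$. Then \eqref{tame} gives
\[
\|S\|_{12}\lesssim\|\eta\|_3\sqrt{\D_H}+a\sqrt{\E_H},\qquad
\|\dv X\|_{12}\lesssim\sqrt{\D_H}+(1+a)\sqrt{\E_H},
\]
and clearly $\|\nabla X\|_{12}\lesssim\sqrt{\D_H}+\sqrt{\E_H}$. Moreover $\|\eta\|_3\lesssim\delta$, and $\|\eta\|_3\sqrt{\E_H}\lesssim(K/m)\|b\|_6\leqslant\delta\sqrt{\D_H}$. Therefore
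\[
R_{12}\lesssim\delta\D_H+a\sqrt{\D_H\E_H}+(a+a^2)\E_H .
\]
We conclude from \eqref{master} by Young's inequality, since $a+a^2\lesssim\|w\|_3+\|w\|_3^4\lesssim\sqrt{\D_3}+\E_3\D_3$.
\end{proof}

\subsection{Stability estimate}\label{sec:stab}

Integrating the inequality of Lemma \ref{lemlow} gives \eqref{st1}. Next, let
\[
Y_j:=\sup_{[0,T]}\langle t\rangle^{2-j}\E_{4j}+\int_0^T\langle t\rangle^{2-j}\D_{4j}\,\dd t .
\]
Then $Y_2\lesssim\E_8^0$. For $j=0,1$, multiply the same inequality, with $s=4j$, by $\langle t\rangle^{2-j}$. Since $\E_{4j}\lesssim\Lambda^2\D_{4j+4}$,
\[
Y_j\lesssim\E_{4j}^0+\int_0^T\langle t\rangle^{1-j}\E_{4j}\,\dd t\lesssim\E_{4j}^0+\Lambda^2Y_{j+1}.
\]
This proves \eqref{dec1}. The estimate \eqref{dec2} follows from
\[
\langle t\rangle^{5/4}\D_3\leqslant\big(\langle t\rangle^2\D_0\big)^{1/4}\big(\langle t\rangle\D_4\big)^{3/4}
\]
and the same inequality for $\E_3$.

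Since $\langle t\rangle^{-5/4}$ is integrable, \eqref{dec2}, \eqref{st1} and the Cauchy--Schwarz inequality give
\[
\int_0^T\big(\sqrt{\D_3}+\E_3\D_3\big)\,\dd t\lesssim\Xi^{1/2}+(\E_3^0)^2\leqslant\Psi .
\]
By Lemma \ref{lemtop} and Gronwall's inequality, there are $c_1\geqslant4$ and $c_2>0$, depending only on $\mu$ and $\omega$, such that
\begin{equation}\label{improve}
\sup_{[0,T]}\E_H\leqslant\tfrac14c_1\E_H^0e^{c_2\Psi}.
\end{equation}
This is \eqref{st2}. Inserting it in Lemma \ref{lemtop} and integrating gives \eqref{st3}.

Now let $K$ be as in \eqref{strong} and put $c_3:=\delta_0/2$. We may assume $K>0$, since zero data give the zero solution. As $\E_H^0\leqslant K^2/4$, the bounds \eqref{small} hold at $t=0$, and Proposition \ref{local} below provides a local solution. By \eqref{improve}, the bound $\E_H\leqslant K^2$ on $[0,T]$ implies $\E_H\leqslant K^2/4$ on $[0,T]$. By continuity, the latter bound holds as long as the solution exists. In view of \eqref{small}, Proposition \ref{local} can then be reapplied with a fixed time step. So the solution is global and unique, and it satisfies all the estimates above.

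Finally, $\eta\in H^{13}\subset C^{11}$, and $\|\nabla\eta\|_{L^\infty}\leqslant1/2$ by \eqref{small}. Hence $y+\eta$ is a $C^{11}$ diffeomorphism of $\mathbb{R}^3$. This proves Theorem \ref{thm1}.

The local result used above is standard. We include a proof for completeness.

\begin{pro}\label{local}
There is $\varepsilon=\varepsilon(\mu)>0$ with the following property. Let $(\eta^0,u^0)\in\uH^{13}\times\uH^{12}$ satisfy $\det(I+\nabla\eta^0)=1$, $\dv_{\A^0}u^0=0$, $\|\eta^0\|_3\leqslant\varepsilon$ and $\|\eta^0\|_{13}+\|u^0\|_{12}\leqslant B$. Then for some $T=T(\mu,m,B)>0$ the problem \eqref{lag} has a unique solution in $C([0,T];\uH^{13}\times\uH^{12}\times\uH^{12})$. It satisfies $u\in L^2(0,T;H^{13})$, $u_t\in L^2(0,T;H^{11})$ and $\det(I+\nabla\eta)=1$.
\end{pro}
\begin{proof}
Let $U_T:=C([0,T];H^{12})\cap L^2(0,T;H^{13})$ with $T\leqslant1$. The solution of $z_t-\mu\Delta z=f$, $z(0)=u^0$, obeys
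\[
\|z\|_{U_T}\leqslant C\big(\|u^0\|_{12}+\|f\|_{L^2H^{11}}\big),\qquad C=C(\mu)\geqslant1.
\]
For $u$ in the ball of radius $2CB$ in $U_T$, set $\eta:=\eta^0+\int_0^tu\,\dd\tau$, $J:=\det(I+\nabla\eta)$ and $\A:=(I+\nabla\eta)^{-\tT}$. For small $T$ we have $\|\eta-\eta^0\|_{13}\leqslant\varepsilon$. The coefficients are now power series in $\nabla\eta$, for which \eqref{mult} and \eqref{tame} remain valid. Define $q$, with zero mean, by
\[
\Delta_\A q=\dv_\A Z,\qquad Z:=m^2\partial_\omega^2\eta-u\cdot\nabla_\A u\in H^{11}.
\]
By Piola's identity this means $q=Lq+\Delta^{-1}\dv(J\A^\tT Z)$, where $Lq:=\Delta^{-1}\dv((I-J\A^\tT\A)\nabla q)$. We have
\[
\|Lq\|_3\lesssim_0\varepsilon\|q\|_3,\qquad\|Lq\|_{12}\lesssim_0\varepsilon\|q\|_{12}+\|\eta\|_{12}\|q\|_3 .
\]
So $L$ contracts the norm $\|\cdot\|_{12}+C'\|\cdot\|_3$ for large $C'=C'(B)$. Hence $q\in H^{12}$ exists and is a Lipschitz function of $(\eta,u)\in H^{13}\times H^{12}$ on the set considered.

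The momentum equation now takes the form
\[
u_t-\mu\Delta u=f(u):=\mu G:\nabla^2u+F(\eta,u),
\]
where $F$ is bounded and Lipschitz from that set into $H^{11}$. By \eqref{tame}, $\|G:\nabla^2u\|_{11}\lesssim_0\varepsilon\|u\|_{13}+\|\eta\|_{12}\|u\|_4$. Thus $f$ maps the ball into $L^2H^{11}$ with Lipschitz constant $c(\mu)\varepsilon+c(\mu,m,B)T^{1/2}$, and $\|f(0)\|_{L^2H^{11}}\leqslant c(\mu,m,B)T^{1/2}$. For small $\varepsilon$ and $T$, the map $u\mapsto z$ with forcing $f(u)$ is a contraction of the ball.

For the fixed point, apply $\dv_\A$ to the equation and use \eqref{comm}. The function $d:=\dv_\A u$ satisfies $d_t-\mu\Delta_\A d=u\cdot\nabla_\A d$ and $d(0)=0$, so $d=0$ by the maximum principle. Then $J_t=Jd$ gives $J=1$, and \eqref{wave} shows that the means stay zero.

Conversely, every solution with $u\in U_T$ is a fixed point and lies in the ball for a short time, which gives uniqueness in that class. The same argument with the indices $11,12,13$ lowered by one gives uniqueness in the class stated.
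\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:conv}

The problem \eqref{lin} is solved by Fourier series. Lemma \ref{lemE} with $f=0$, followed by the derivation of \eqref{dec1}, proves Proposition \ref{prolin}.

Write $\eta-\eta^L=\varphi+\psi$, where $\varphi:=P\eta-\eta^L$ and $\psi:=P^\perp\eta$. The field $\varphi$ is divergence free, has zero initial data, and solves \eqref{wave} with right-hand side $P\dv S$. By \eqref{energy} and Young's inequality,
\begin{equation}\label{err}
\frac{\dd}{\dd t}\tilde\E_s[\varphi]+\frac\mu4\D_s[\varphi]\lesssim\|S\|_s^2+\|S\|_s\|\nabla\varphi\|_s .
\end{equation}
The bound \eqref{st3} holds for both $\eta$ and $\varphi$. For $1\leqslant s\leqslant r\leqslant9$ with $r\geqslant2$, the estimates \eqref{mult}, \eqref{qlow} and \eqref{divs} give
\begin{equation}\label{err2}
\begin{gathered}
\|S\|_s\lesssim(1+\sqrt\Theta)\|\eta\|_{r+1}\sqrt{\D_s},\\
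\E_s[\psi]\lesssim\|\eta\|_{r+1}^2\E_s,\qquad\D_s[\psi]\lesssim\|\eta\|_{r+1}^2\D_s .
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{(1) Proof of \eqref{cv1}.}
Take $r=s\in\{8,9\}$, and put $\sigma:=1$ if $s=8$ and $\sigma:=3/4$ if $s=9$. The function $\beta:=\|m\partial_\omega(\eta,\varphi)\|_{12}$ satisfies $\sup\beta^2+\int_0^\infty\beta^2\,\dd t\lesssim\Theta$. Interpolating between $H^9$ and $H^{13}$ and using \eqref{poin},
\[
\|(\eta,\varphi)\|_{s+1}^2\lesssim m^{-2\sigma}\beta^{2\sigma}\Theta^{1-\sigma}\lesssim m^{-2\sigma}\sqrt\Theta\,\beta\lesssim m^{-2\sigma}\Theta .
\]
The right-hand side of \eqref{err} is therefore
\[
\lesssim m^{-2\sigma}(1+\sqrt\Theta)^2\big(\Theta\D_s+\sqrt\Theta\,\beta\sqrt{\D_s}\big),
\]
and its time integral is $\lesssim m^{-2\sigma}(1+\sqrt\Theta)^2(\Theta^2+\Theta^{3/2})=m^{-2\sigma}\Gamma$. By \eqref{err2}, the contribution of $\psi$ is $\lesssim m^{-2\sigma}\Theta^2\leqslant m^{-2\sigma}\Gamma$. This proves \eqref{cv1}.

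\medskip
\noindent\textbf{(2) Proof of \eqref{cv2}.}
The term $j=2$ is covered by \eqref{cv1}. Let $j\in\{0,1\}$, $s=4j+1$ and $W:=\langle t\rangle^{2-j}$. We use \eqref{err2} with $r=5$, together with $\|\eta\|_6\lesssim\|b\|_9/m$. By \eqref{interp},
\[
\|b\|_9^2\E_s\lesssim\E_{10}\E_{4j},\qquad
h:=\|b\|_9\sqrt{W\D_s}\lesssim\|b\|_{10}\sqrt{W\D_{4j}}+\sqrt W\|b\|_{4j}\sqrt{\D_{10}} .
\]
In each of the last two products, \eqref{st3} and \eqref{dec1} bound the first factor in $L^2_t\cap L^\infty_t$ and the second in $L^2_t$. Consequently
\begin{equation}\label{hb}
\sup_tW\|b\|_9^2\E_s+\|h\|_{L^2_t}^2+\|h\|_{L^1_t}^2\lesssim\Lambda^{-2j}\Theta\Xi .
\end{equation}
Thus $\psi$ contributes $\lesssim m^{-2}\Theta\Xi$ to these two terms of \eqref{cv2}.

For $\varphi$, fix $T<\infty$ and define, for $j=0,1,2$,
\[
V_j:=\sup_{[0,T]}\langle t\rangle^{2-j}\E_{4j+1}[\varphi]+\int_0^T\langle t\rangle^{2-j}\D_{4j+1}[\varphi]\,\dd t .
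\]
For $j=0,1$, multiply \eqref{err} by $W$ and integrate. Since $\E_s[\varphi]\lesssim\Lambda^2\D_{s+4}[\varphi]$ and $\sqrt W\|S\|_s\lesssim m^{-1}(1+\sqrt\Theta)h$, we obtain
\[
V_j\lesssim\Lambda^2V_{j+1}+m^{-2}(1+\sqrt\Theta)^2\|h\|_{L^2_t}^2+m^{-1}(1+\sqrt\Theta)\|h\|_{L^1_t}\sqrt{V_j}.
\]
Young's inequality and \eqref{hb} give
\[
\Lambda^{2j}V_j\lesssim\Lambda^{2j+2}V_{j+1}+m^{-2}(\sqrt\Theta+\Theta)^2\Xi .
\]
Since $V_2\lesssim m^{-3/2}\Gamma$ by part (1), the estimate \eqref{cv2} follows. \hfill$\Box$

\end{document}
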